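\documentclass[a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Large Independent Sets in Penny Graphs\\ and in Contact Graphs of Translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Among $n$ non-overlapping unit circles in the plane, one can always select $8n/31\approx 0.258n$ of which no two touch.
  This bound of Swanepoel from 2002 has been the best known for a problem of Erd\H{o}s.
  We improve it to $0.27n$.
  We also determine the convex discs for which the bound $n/4$ can be exceeded by a constant factor:
  if $C$ is not a parallelogram, then every packing of $n$ translates of $C$ contains more than $0.2585n$ pairwise disjoint members.
  Previously, a constant greater than $1/4$ was known only for a restricted class of discs, and it depended on the disc.
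  Both results are proved as bounds on the fractional chromatic number.
\end{abstract}

\noindent
\textbf{AMS subject classifications:} 52C10, 52C15, 05C69, 05C72.

\section{Introduction}
\label{sec:introduction}
A \emph{penny graph} has as its vertices finitely many points of the Euclidean plane at pairwise distance at least~$1$, two points being adjacent when their distance is exactly~$1$.
Equivalently, it is the contact graph of a packing of congruent circles.
Erd\H{o}s asked how large an independent set is guaranteed in a penny graph on $n$ vertices; see~\cite{BrassMoserPach2005}.
Pollack~\cite{Pollack1985} noted that these graphs are planar, hence $4$-colorable, which gives $n/4$.
Csizmadia~\cite{Csizmadia1998} raised the bound to $9n/35\approx 0.2571n$, and Swanepoel~\cite{Swanepoel2002} to $8n/31\approx 0.2581n$.
In the other direction, Pach and T\'oth~\cite{PachToth1996} showed that the constant cannot exceed $5/16$.
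A recent paper of Dumitrescu and L\'angi~\cite{DumitrescuLangi2026} still lists $8/31$ and $5/16$ as the best bounds.

Our first result improves the lower bound.
We write $\alpha(G)$ for the independence number of a graph~$G$ and $\chi_f(G)$ for its fractional chromatic number.

\begin{theorem}
\label{thm:penny}
  Let
  \[
    c=\frac{3(3-\sqrt5)}{\pi}\,\arcsin\frac{5+\sqrt5}{20}>0.27002.
  \]
  Every penny graph $G$ satisfies $\chi_f(G)\le 1/c<3.71$.
  In particular, if $G$ has $n$ vertices, then $\alpha(G)\ge cn$.
\end{theorem}

The circle can be replaced by any convex disc $C$.
The \emph{contact graph} of a packing of translates of $C$ has one vertex for each translate and one edge for each touching pair.
If $C$ is a parallelogram, then four translates can touch pairwise, and so nothing better than $n/4$ can be guaranteed.
Swanepoel~\cite{Swanepoel2002} proved that for every $C$ in a large class, which includes the strictly convex discs, there is $\varepsilon(C)>0$ such that the contact graphs have independence number at least $(1/4+\varepsilon(C))n$.
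This leaves two questions: are parallelograms the only exceptions, and can $\varepsilon$ be chosen independently of $C$?
We answer both affirmatively, with a constant larger than the one previously known for circles.

\begin{theorem}
\label{thm:convex}
  Let $C$ be a convex disc that is not a parallelogram, and let $G$ be the contact graph of a packing of $n$ translates of $C$.
  Then
  \[
    \chi_f(G)\le\frac{11+2\sqrt5}{4}<3.87\qquad\text{and}\qquad \alpha(G)\ge \frac{4n}{11+2\sqrt5}>0.2585n.
  \]
\end{theorem}

Since both theorems bound the fractional chromatic number, they extend to weighted graphs.

\begin{corollary}
  For any non-negative weights on the vertices, a penny graph has an independent set carrying at least $0.27$ of the total weight.
  For the graphs of Theorem~\ref{thm:convex}, the same holds with $0.2585$.
\end{corollary}

The proofs in~\cite{Csizmadia1998,Swanepoel2002} proceed by induction, removing a few vertices near the boundary of the packing in each step.
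We construct the whole independent set at once.
The plane is cut into parallel strips, and each strip holds one bit, so that no two adjacent strips both hold a $1$.
We then sweep along the strips.
Upon reaching a vertex, we flip the bit of its strip if this is allowed, and we select the vertex if the bit is now~$1$.
The flips preserve a natural probability distribution on the bits, under which each vertex is selected with probability $(5-\sqrt5)/10\approx 0.2764$.
A small part of this is lost where the graph does not fit the strips.

\subsection{Organization and proof outline}
Section~\ref{sec:layered} analyzes the sweep for graphs that fit the strips perfectly.
Section~\ref{sec:hexagons} chooses coordinates in a normed plane by means of an inscribed hexagon.
In Section~\ref{sec:strips}, we show that a contact graph fits the strips after some vertices are deleted and some edges are subdivided.
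In Section~\ref{sec:proofs}, we estimate the cost of these modifications for randomly placed strips and deduce Theorems~\ref{thm:penny} and~\ref{thm:convex}.
Section~\ref{sec:algo} turns the proof of Theorem~\ref{thm:penny} into a randomized algorithm.

\subsection{Related Work}
Contact graphs of translates are the minimum-distance graphs of normed planes, which are surveyed in~\cite{Swanepoel2018}.
The packing condition is essential: D\'ucz and Varga~\cite{DuczVarga2026} recently proved that some unit-distance graphs in the Euclidean plane have independence ratio below~$1/4$.

Several ingredients of our proof are familiar from other settings.
The flip is known as a \emph{toggle}.
Toggles go back to Cameron and Fon-Der-Flaass~\cite{CameronFonDerFlaass1995}, and Joseph and Roby~\cite{JosephRoby2018} studied them on the independent sets of a path.
Random independent sets that grow through a lattice while keeping a Markov chain stationary appear in the enumeration of directed animals, following Dhar; see Bousquet-M\'elou~\cite{BousquetMelou1998}.
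The layerings of Section~\ref{sec:layered} correspond to the weakly leveled planar drawings of Bannister et al.~\cite{BannisterEtAl2019}.
Averaging over shifted strips is the technique of Hochbaum and Maass~\cite{HochbaumMaass1985}, and Matsui~\cite{Matsui2000} used strips to fractionally color unit disk graphs.

\subsection{Preliminaries}
All graphs are finite and simple, and $N(u)$ is the set of neighbors of a vertex $u$.
For a real number $t$, let $t_+=\max(t,0)$.
A graph $G$ satisfies $\chi_f(G)\le 1/p$ if and only if it has a random independent set that contains each vertex with probability at least $p$; see~\cite{ScheinermanUllman2011}.
In that case, $\alpha(G)\ge p|V(G)|$.

A \emph{convex disc} is a compact convex subset of the plane with non-empty interior, and a \emph{packing} is a family of sets with disjoint interiors.
Given a convex disc $C$, consider the norm with unit ball $K=C-C$.
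The translates $C+u$ and $C+v$ have disjoint interiors if and only if $\|u-v\|\ge1$, and they touch if and only if $\|u-v\|=1$.
A two-dimensional Minkowski summand of a parallelogram is a parallelogram, so $K$ is a parallelogram only if $C$ is.
We therefore work in a normed plane with unit ball $K$.
A \emph{contact graph} in this plane consists of finitely many points at pairwise distance at least $1$, with the pairs at distance $1$ joined by line segments.

The following constants are used throughout:
\[
  \tau=\frac{\sqrt5-1}{2},\qquad \rho=\frac{\tau^2}{1+\tau^2}=\frac{5-\sqrt5}{10}\approx0.2764,\qquad \sigma=\rho\tau^2\approx0.1056 .
\]
They satisfy
\begin{equation}
\label{eq:constants}
  \tau+\tau^2=1,\qquad (1-\rho)\tau^2=\rho,\qquad \rho+\sigma=\tau^2,\qquad (1-\rho)\sigma=\rho^2 .
\end{equation}

\section{Independent Sets in Layered Graphs}
\label{sec:layered}
A \emph{layering} of a graph is a partition of its vertex set into linearly ordered, possibly empty sets $L_1,\ldots,L_m$ with the following properties.
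\begin{itemize}
  \item[(L1)] Each edge joins two consecutive elements of one layer, or it joins $L_i$ to $L_{i+1}$ for some $i$.
  \item[(L2)] There are no two edges $uv'$ and $u'v$ with $u<u'$ in $L_i$ and $v<v'$ in $L_{i+1}$.
\end{itemize}
A \emph{front} is a tuple $(f_1,\ldots,f_m)$ with $f_i\in L_i$ for all $i$.
To \emph{advance layer $i$} means to replace $f_i$ by its successor in $L_i$.

\begin{lemma}
\label{lemma:sweep}
  Consider a layering with no empty layer.
  There is a sequence of fronts, each obtained from the previous one by advancing one layer, which starts with the first elements of all layers and ends with the last ones, such that the two ends of every edge between distinct layers appear together in some front.
\end{lemma}
\begin{proof}
  Given a front and $j\in\{i-1,i+1\}$, say that layer $i$ \emph{waits for} layer $j$ if $f_i$ has a neighbor in $L_j$ greater than $f_j$.
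  In this case $f_j$ is not last in $L_j$, and by (L2), layer $j$ does not wait for layer $i$.

  Suppose that some $f_i$ is not last in its layer.
  Start at layer $i$, and as long as the present layer waits for another one, move to that one.
  This walk never reverses its direction.
  It therefore stops at a layer $j$ that waits for no layer, with $f_j$ not last.
  We advance layer $j$, and we repeat the procedure until all elements of the front are last.

  Let $uv$ be an edge between distinct layers, where $u$ enters the front no later than $v$.
  From the moment $u$ enters until $v$ does, the layer of $u$ waits for the layer of $v$.
  Hence $u$ is still in the front when $v$ enters.
\end{proof}

\begin{lemma}
\label{lemma:toggle}
  A graph with a layering $L_1,\ldots,L_m$ has a random independent set $J$ such that
  \begin{itemize}
    \item[(a)] $\Pr[v\in J]=\rho$ for every vertex $v$, and
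    \item[(b)] $\Pr[u,v\in J]=\sigma$ whenever $u\in L_{i-1}$ and $v\in L_{i+1}$ have a common neighbor in $L_i$.
  \end{itemize}
\end{lemma}
\begin{proof}
  By adding isolated vertices, we may assume that no layer is empty.
  Consider the Markov chain on $\{0,1\}$ that moves from $0$ to $0$ with probability $\tau$, from $0$ to $1$ with probability $\tau^2$, and from $1$ to $0$ with probability~$1$.
  By~\eqref{eq:constants}, the stationary probability of the state $1$ is $\rho$.
  Let $\mu$ be the distribution of a stationary trajectory $X=(X_0,\ldots,X_{m+1})$.
  Such a trajectory has no two consecutive ones, and for $1\le i\le m$,
  \[
    \Pr[X_i=1]=\rho,\qquad \Pr[X_{i-1}=X_{i+1}=1]=\rho\tau^2=\sigma .
  \]
  For $1\le i\le m$, the \emph{toggle} $T_i$ replaces $X_i$ by $1-X_i$ if $X_{i-1}=X_{i+1}=0$, and does nothing otherwise.
  It is an involution.
  The transitions in $0,0,0$ and in $0,1,0$ contribute the same factor $\tau^2$ to the probability of a trajectory, so $T_i$ preserves $\mu$.

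  Take the fronts given by Lemma~\ref{lemma:sweep}, indexed by times $t=0,1,\ldots$, and let $i_t$ be the layer advanced between times $t-1$ and $t$.
  Choose $X^0$ according to $\mu$ and set $X^t=T_{i_t}X^{t-1}$.
  The sequence of fronts does not depend on $X^0$, so every $X^t$ has distribution $\mu$.
  While a vertex $v\in L_i$ stays in the front, the bit $X^t_i$ does not change.
  We put $v$ in $J$ if this bit is $1$.
  This gives (a).

  If $X_i=1$, then both adjacent bits are $0$, and $T_i$ changes $X_i$ to $0$.
  Thus $J$ contains no two consecutive elements of a layer.
  The ends of an edge between $L_i$ and $L_{i+1}$ are in the front at a common time $t$, and $X^t_i$ and $X^t_{i+1}$ are not both $1$.
  By (L1), the set $J$ is independent.

  For (b), let $z\in L_i$ be the common neighbor.
  Let $u$ and $z$ be in the front at time $t$, and let $z$ and $v$ be in the front at time $t'$.
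  By symmetry, assume that $t\le t'$.
  Layer $i$ is not advanced between these times.
  Let $Y$ be obtained from $X^t$ by applying, in their order, only those of the toggles $T_{i_{t+1}},\ldots,T_{i_{t'}}$ whose index is greater than $i$.
  These toggles read only coordinates with index at least $i$, and the omitted ones change only coordinates with index less than $i$.
  Hence $Y_{i-1}=X^t_{i-1}$ and $Y_{i+1}=X^{t'}_{i+1}$.
  Since $Y$ has distribution $\mu$, both bits equal $1$ with probability $\sigma$.
\end{proof}

\section{Hexagons in Normed Planes}
\label{sec:hexagons}
A \emph{frame} of a normed plane is a linear coordinate system $(x,y)$ in which the six points $(0,\pm1)$ and $(\pm1,\pm\frac12)$ have norm $1$.
Their convex hull is the hexagon
\[
  H=\{(x,y): |x|\le 1,\ |y|+|x|/2\le 1\}\subseteq K .
\]
The linear forms $a_1=x$, $a_2=y-x/2$ and $a_3=-y-x/2$ sum to zero.
In terms of these forms, $H$ is given by $|a_1|,|a_2|,|a_3|\le1$, and its vertices are the points where $(a_1,a_2,a_3)$ is a permutation of $(1,-1,0)$.
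We start with the standard fact that $K$ lies in the six-pointed star determined by $H$.

\begin{lemma}
\label{lemma:star}
  Every point of $K$ satisfies at least two of the three inequalities $|a_i|\le1$.
  In particular, if $(x,y)\in K$ and $|x|>1$, then $|y|\le 1-|x|/2<|x|/2$ and $|x|\le 2$.
\end{lemma}
\begin{proof}
  Suppose that $p\in K$ violates two of the inequalities.
  As the forms sum to zero, there are $i$ and $j$ with $a_i(p)>1$ and $a_j(p)<-1$.
  In the coordinates $(a_i,-a_j)$, the points $(1,0)$, $(0,1)$ and $(1,1)$ are vertices of $H$, and both coordinates of $p$ exceed $1$.
  Thus $(1,1)$ is interior to the triangle with vertices $(1,0)$, $(0,1)$ and~$p$.
  This is impossible, since $(1,1)$ has norm $1$.
\end{proof}

Call a vector $(x,y)$ \emph{steep} if $y>|x|/2$.

\begin{lemma}
\label{lemma:steep}
  If $p$ and $q$ are steep vectors of norm at least $1$, then $\|p+q\|>1$.
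\end{lemma}
\begin{proof}
  We use the coordinates $a=y+x/2$ and $b=y-x/2$, so that $x=a-b$.
  Both are positive at $p$ and at~$q$.
  Neither vector is interior to $H$, so each of them satisfies $\max(a,b)\ge1$.

  Suppose that $r=p+q\in K$.
  By Lemma~\ref{lemma:star}, one of $a(r)$ and $b(r)$ is at most $1$.
  Replacing $x$ by $-x$ if necessary, assume that $b(r)\le1$.
  Then $b(p),b(q)<1$, and thus $a(p),a(q)\ge 1$ and $a(r)\ge2$.
  Lemma~\ref{lemma:star} now gives $a(r)-b(r)\le 1$.
  Consequently, in the coordinates $(a,b)$, we have $r=(2,1)$ and $p=(1,b(p))$ with $0<b(p)<1$.
  So $p$ is interior to the triangle with vertices $(2,1)$, $(0,1)$ and $(0,-1)$.
  This triangle is contained in $K$, which contradicts $\|p\|\ge1$.
\end{proof}

For Theorem~\ref{thm:convex}, we need a frame in which $K$ is not much wider than $H$.

\begin{lemma}
\label{lemma:frame}
  Every normed plane has a frame in which each point $(x,y)\in K$ with $x>1$ satisfies $x\le 5/4$ and $|y|<1-x/2$.
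\end{lemma}
\begin{proof}
  Among all triples $z_1,z_2,z_3\in K$ with sum zero, choose one that maximizes $D=|\det(z_1,z_2)|$.
  This quantity is positive and symmetric in the three vectors.
  Suppose that one of them, say $z_3$, is interior to $K$.
  Then $z_1$ can be moved slightly within $K$ while $z_2$ is kept fixed, so $z_1$ is a local, and hence global, extremum of the linear function $\det(\cdot,z_2)$ on $K$.
  As $K=-K$, the absolute value of this function is at most $D$ on $K$.
  But it equals $D$ at the interior point $z_3$, a contradiction.
  So all three vectors have norm $1$.

  Let $a_1,a_2,a_3$ be linear forms with sum zero such that the six points $\pm z_i$ correspond to the permutations of $(1,-1,0)$.
  Indices are taken modulo $3$.
  For each $i$, the coordinates $x=a_i$ and $y=(a_{i+1}-a_{i+2})/2$ form a frame, which we call the $i$-th frame.
  Let $h_i$ be the maximum of $a_i$ on $K$.

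  Suppose that $h_i>5/4$ for all $i$.
  Then for each $i$, the set $K$ contains a point $p_i$ with coordinates $(5/4,t_i)$ in the $i$-th frame; at this point,
  \[
    (a_i,a_{i+1},a_{i+2})=\left(\tfrac54,\ -\tfrac58+t_i,\ -\tfrac58-t_i\right).
  \]
  A supporting line of $K$ at the point with $(a_i,a_{i+1})=(1,-1)$ gives an inequality $\lambda a_i-(1-\lambda)a_{i+1}\le1$ valid on $K$.
  The two adjacent vertices of the hexagon show that $0\le\lambda\le1$.
  Applying the inequality to $p_i$ and to $-p_{i+1}$, we get
  \[
    \tfrac14\lambda\le(1-\lambda)\left(\tfrac38+t_i\right)\qquad\text{and}\qquad \tfrac14(1-\lambda)\le\lambda\left(\tfrac38-t_{i+1}\right).
  \]
  Therefore $0<\lambda<1$, the numbers $\frac38+t_i$ and $\frac38-t_{i+1}$ are positive, and their product is at least $\frac1{16}$.
  Let $t=\max_i|t_i|$.
  For a suitable $i$, one of the two factors equals $\frac38-t$, and the other is at most $\frac38+t$.
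  Hence $\frac9{64}-t^2\ge\frac1{16}$, that is, $t\le\sqrt5/8$.

  In the $i$-th frame, the segment from $p_i$ to one of the points $(1,\pm\frac12)$ meets the line $y=0$ at
  \[
    x=1+\frac{1}{4+8|t_i|}\ge 1+\frac1{4+\sqrt5}>1.16 .
  \]
  So $K$ contains the point $q_i$ with $(a_i,a_{i+1},a_{i+2})=1.16\cdot(1,-\frac12,-\frac12)$.
  The points $q_1,q_2,q_3$ sum to zero.
  Computing determinants in the coordinates $(a_1,a_2)$, we have $D=1$ and $\det(q_1,q_2)=\frac34\cdot1.16^2>1$.
  This contradicts the choice of $z_1,z_2,z_3$.

  Take the $i$-th frame for which $h_i$ is smallest, so that $h_i\le5/4$.
  A point $(x,y)\in K$ with $x>1$ satisfies $|y|\le1-x/2$ by Lemma~\ref{lemma:star}.
  Suppose that equality holds, say with $y\ge 0$.
  Then the boundary point $(1,\frac12)$ of $K$ lies strictly between $(0,1)$ and $(x,y)$, so the line through these points supports $K$.
  This means that $h_{i+2}=1<h_i$, contrary to the choice of $i$.
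  The case $y\le0$ gives $h_{i+1}=1$ in the same way.
\end{proof}

\section{Strips and Layerings}
\label{sec:strips}
The assumption that $K$ is not a parallelogram enters only through the following known fact; see Brass~\cite{Brass1996}.
We include the short proof.

\begin{lemma}
\label{lemma:plane}
  If $K$ is not a parallelogram, then no vertex of a contact graph is interior to an edge, and two distinct edges can meet only in a common end.
\end{lemma}
\begin{proof}
  A vertex interior to an edge would be at distance less than $1$ from its ends.
  This also rules out overlapping collinear edges.
  Suppose that two edges $uv$ and $u'v'$ cross, and place the origin at the crossing.
  Then $\|u\|+\|v\|=\|u'\|+\|v'\|=1$, and the triangle inequality gives $\min(\|u\|,\|v\|)+\min(\|u'\|,\|v'\|)\ge1$.
  So all four norms equal $1/2$, and $v=-u$ and $v'=-u'$.
  The parallelogram with vertices $\pm2u,\pm2u'$ is contained in $K$, and the midpoints $\pm u\pm u'$ of its sides have norm at least $1$.
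  Hence its sides lie in the boundary of $K$, and $K$ is a parallelogram.
\end{proof}

Fix a frame, a width $w\ge1$ and a real number $s$.
The lines $x=s+iw$ with $i\in\mathbb Z$ are called \emph{borders}, and the regions between consecutive borders are called \emph{strips}.
An edge is \emph{long} if it meets two borders.

\begin{lemma}
\label{lemma:layering}
  Suppose that $K$ is not a parallelogram.
  Let $G$ be a contact graph with no vertex on a border, such that for any two vertices $u,u'$ in the same strip, one of $u'-u$ and $u-u'$ is steep.
  Then the graph obtained from $G$ by subdividing each long edge once has a layering in which the two neighbors of each new vertex lie in the layers immediately before and after its own.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lemma:star}, the $x$-coordinates of the ends of an edge differ by at most $2\le 2w$, so no edge meets three borders.
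  A long edge thus passes through exactly one strip from side to side, and we place its subdividing vertex in that strip.
  The $x$-coordinates of its ends differ by more than $1$, so by Lemma~\ref{lemma:star}, its slope is less than $1/2$ in absolute value.

  The layers are the sets of old and new vertices in the individual strips, from left to right.
  By Lemma~\ref{lemma:plane}, the long edges passing through a strip do not meet in it, and they cut it into cells.
  We order the layer as follows: first the old vertices of the lowest cell by increasing $y$, then the vertex subdividing the lowest long edge, then the old vertices of the next cell, and so on.
  For $|\kappa|<1/2$, the function $y-\kappa x$ increases along every steep vector.
  Hence, if $u'-u$ is steep, then $u'$ cannot lie in a lower cell than $u$.
  It follows that for old vertices of the same layer, $u<u'$ holds if and only if $u'-u$ is steep.

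  To verify (L1), let $u<u'$ be adjacent vertices of one layer.
  Both are old, and they lie in the same cell by Lemma~\ref{lemma:plane}.
  If $u<z<u'$, then $z$ is old as well, and both $z-u$ and $u'-z$ are steep.
  Lemma~\ref{lemma:steep} then gives $\|u'-u\|>1$, a contradiction.
  All other edges of the subdivided graph join consecutive layers.

  To verify (L2), consider a border $\ell$.
  The edges between the layers on its two sides correspond to the edges of $G$ that meet $\ell$.
  We claim that if two of them have ends $u<u'$ in the left layer, then the corresponding edges $e$ and $e'$ of $G$ meet $\ell$ in this order from bottom to top.
  If $u$ or $u'$ is new, this follows from Lemma~\ref{lemma:plane} and the definition of the order.

  Assume then that $u$ and $u'$ are old, so that $p=u'-u$ is steep, and suppose that $e$ meets $\ell$ above $e'$.
  By Lemma~\ref{lemma:plane}, the edge $e$ is above $e'$ on every vertical line to the left of $\ell$ that meets both.
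  So there is $\lambda>0$ such that $u'+(0,\lambda)\in e$ if $x(u')\ge x(u)$, and $u-(0,\lambda)\in e'$ otherwise.
  In either case, the point found is not the right end of its edge, and therefore $\|p+(0,\lambda)\|<1$.
  The vector $p+(0,\lambda)$ is steep, so Lemma~\ref{lemma:star} gives $|x(p)|\le1$.
  Thus $(x(p),|x(p)|/2)\in H\subseteq K$.
  The vector $p$ lies strictly between this point and $p+(0,\lambda)$, so $\|p\|<1$.
  This contradiction proves the claim.

  Applying the map $z\mapsto -z$ gives the same claim for the ends in the right layer.
  The two claims together imply (L2).
\end{proof}

\section{Proofs}
\label{sec:proofs}
Given a frame and a vertex $u$ of a contact graph, let $R(u)$ be the set of vertices $v\neq u$ with
\[
  |y(v-u)|\le x(v-u)/2 .
\]
These vertices need not be adjacent to $u$.
Let $\xi(u)$ be the minimum of $x(v-u)$ over $v\in R(u)$, with $\xi(u)=\infty$ if $R(u)$ is empty.
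Since $v-u$ is not interior to $H$, we have $\xi(u)\ge1$.
Both of our theorems follow from the next estimate.

\begin{theorem}
\label{thm:gen}
  Let $G$ be a contact graph in a normed plane whose unit ball is not a parallelogram.
  For every frame and every $w\ge1$, there is a random independent set $I$ of $G$ such that each vertex $u$ satisfies $\Pr[u\in I]\ge\rho-\Lambda(u)$, where
  \begin{equation}
  \label{eq:loss}
    \Lambda(u)=\rho\left(1-\frac{\xi(u)}{w}\right)_++\sigma\sum_{v\in N(u)}\left(\frac{x(v-u)}{w}-1\right)_+ .
  \end{equation}
\end{theorem}
\begin{proof}
  Place the borders at $x=s+iw$, with $s$ uniformly random in $[0,w)$.
  Almost surely, no vertex lies on a border.
  Simultaneously delete all vertices $u$ that share a strip with a vertex of $R(u)$.
  The remaining graph $G'$ satisfies the assumptions of Lemma~\ref{lemma:layering}.
  Subdivide its long edges, and let $J$ be the random set that Lemma~\ref{lemma:toggle} gives for the resulting layering.
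  Let $I$ be obtained from $J\cap V(G')$ by removing the left end of every long edge with both ends in $J$.
  Then $I$ is independent in $G$.

  Fix a vertex $u$, and let $k$ be the number of long edges of $G$ with left end $u$.
  Conditionally on $s$, Lemma~\ref{lemma:toggle} shows that $u\in I$ with probability at least $\rho-\sigma k$, unless $u$ was deleted.
  Hence
  \[
    \Pr[u\in I]\ge\rho-\rho\Pr[u\text{ is deleted}]-\sigma\,\mathbb E[k].
  \]
  The vertex $u$ is deleted exactly when it shares a strip with a leftmost vertex of $R(u)$, which has probability $(1-\xi(u)/w)_+$.
  An edge $uv$ with $0\le x(v-u)\le 2w$ is long with probability $(x(v-u)/w-1)_+$.
  This yields~\eqref{eq:loss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
  We use the frame of Lemma~\ref{lemma:frame} and $w=1+\rho/4$.
  Fix a vertex $u$ and place it at the origin.
  We first show that at most one term of~\eqref{eq:loss} is positive.

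  Every neighbor with $x>w$ belongs to $R(u)$ by Lemma~\ref{lemma:star}.
  So if two terms are positive, then there are a neighbor $v$ with $x(v)>w$ and a different vertex $v'\in R(u)$ with $1\le x(v')\le x(v)$.
  By Lemma~\ref{lemma:frame}, we have $0\le x(v-v')\le 1/4$ and
  \[
    |y(v-v')|+\frac{x(v-v')}{2}<\left(1-\frac{x(v)}2\right)+\frac{x(v')}2+\frac{x(v)-x(v')}{2}=1 .
  \]
  Thus $v-v'$ is interior to $H$, which contradicts $\|v-v'\|\ge1$.

  Since $\xi(u)\ge1$ and $x\le5/4$ on $K$, it follows by~\eqref{eq:constants} that
  \[
    \Lambda(u)\le\max\left(\frac{\rho(w-1)}{w},\frac{\sigma(5/4-w)}{w}\right)=\max\left(\frac{\rho^2}{4w},\frac{\sigma(1-\rho)}{4w}\right)=\frac{\rho^2}{4w}.
  \]
  By Theorem~\ref{thm:gen}, each vertex belongs to $I$ with probability at least
  \[
    \rho-\frac{\rho^2}{4w}=\frac{\rho}{w}=\left(\frac1\rho+\frac14\right)^{-1}=\frac{4}{11+2\sqrt5}. \qedhere
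  \]
\end{proof}

In the Euclidean plane, we can also choose the direction of the strips at random.

\begin{proof}[Proof of Theorem~\ref{thm:penny}]
  Let $\varphi\in(0,\pi/6)$ be defined by $\sin\varphi=(1-\rho)/2=(5+\sqrt5)/20$, and let $w=\frac2{\sqrt3}\cos\varphi$.
  Then $1<w<1.1$.
  Rotate the standard coordinates by a uniformly random angle to obtain coordinates $(x_0,y)$, and let $x=\frac{2}{\sqrt3}x_0$.
  Then $(x,y)$ is a frame.
  Let $I$ be the set given by Theorem~\ref{thm:gen} for this frame, so that $\Pr[u\in I]\ge\rho-\mathbb E[\Lambda(u)]$ for every vertex $u$.

  Fix $u$.
  For a vertex $v\ne u$, let $d_v\ge1$ be its distance from $u$, and let $\theta_v$ be the angle from the positive $x$-axis to $v-u$.
  This angle is uniformly distributed in $(-\pi,\pi]$.
  We have $x(v-u)/w=d_v\cos\theta_v/\cos\varphi$, and $v\in R(u)$ if and only if $|\theta_v|\le\pi/6$.
  Define the non-negative function
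  \[
    g(\theta)=\begin{cases}
      \sigma\,(\cos\theta/\cos\varphi-1)&\text{if }|\theta|\le\varphi,\\
      \rho\,(1-\cos\theta/\cos\varphi)&\text{if }\varphi<|\theta|\le\pi/6,\\
      0&\text{otherwise.}
    \end{cases}
  \]
  A neighbor $v$ contributes to the sum in~\eqref{eq:loss} only if $|\theta_v|<\varphi$, and then its contribution to $\Lambda(u)$ is $g(\theta_v)$.
  If the first term of~\eqref{eq:loss} is positive, then it equals $\rho(1-d_v\cos\theta_v/\cos\varphi)$ for some $v\in R(u)$.
  This vertex satisfies $\varphi<|\theta_v|\le\pi/6$ and $d_v<\cos\varphi/\cos(\pi/6)=w$, and the term is at most $g(\theta_v)$.
  Consequently,
  \[
    \Lambda(u)\le\sum_{v\neq u:\ d_v<1.1}g(\theta_v).
  \]

  This sum has at most six terms.
  Otherwise, two of the vertices would be seen from $u$ at an angle $\gamma\le2\pi/7$.
  If $d,d'\in[1,1.1)$ are their distances from $u$, then the square of their mutual distance would be
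  \[
    (d-d')^2+4dd'\sin^2(\gamma/2)<0.01+4.84\cdot0.44^2<1 .
  \]
  Therefore,
  \begin{align*}
    \mathbb E[\Lambda(u)]\le\frac6\pi\int_0^{\pi/6}g(\theta)\,d\theta
      &=\frac6\pi\left(\sigma(\tan\varphi-\varphi)+\rho\left(\frac\pi6-\varphi+\tan\varphi-\frac1{2\cos\varphi}\right)\right)\\
      &=\rho-\frac6\pi(\rho+\sigma)\varphi+\frac{6}{\pi\cos\varphi}\left((\rho+\sigma)\sin\varphi-\frac\rho2\right).
  \end{align*}
  By~\eqref{eq:constants}, we have $(\rho+\sigma)\sin\varphi=\tau^2(1-\rho)/2=\rho/2$, so the last term vanishes.
  We conclude that $\Pr[u\in I]\ge 6\tau^2\varphi/\pi=c$.

  For the numerical bound, note that $\sin\varphi>0.3618$.
  The inequality $\arcsin t\ge t+t^3/6+3t^5/40$ gives $\varphi>0.37015$.
  Since $6\tau^2/\pi>0.7295$, we get $c>0.27002$.
\end{proof}

\section{Constructing the Independent Set}
\label{sec:algo}
Suppose that a penny graph is given by the coordinates of its $n$ vertices.
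We use the real RAM model with access to uniformly random reals.

One sample of the set $I$ from the proof of Theorem~\ref{thm:penny} takes time $O(n\log n)$.
Indeed, the deleted vertices and the long edges are determined by the $O(n)$ pairs of points at distance less than $1.1$, which a standard fixed-radius search finds within this time.
Two elements of a layer can be compared in constant time, so the layers can be sorted in time $O(n\log n)$.
We skip the empty strips by treating each maximal run of non-empty layers separately.
During the sweep, we maintain a list of the layers that can be advanced and wait for no other layer.
Advancing one layer affects the status of at most three, so the sweep and the toggles take linear time.

As $\mathbb E|I|\ge0.27002n$ and $|I|\le n$, a sample has size at least $0.27n$ with probability bounded below by an absolute constant.
By repeating until this happens, we obtain an independent set of size at least $0.27n$ in expected time $O(n\log n)$.

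\section{Discussion}
\label{sec:discussion}
Theorem~\ref{thm:convex} shows that parallelograms are the only convex discs whose contact graphs can have independence ratio arbitrarily close to $1/4$.
The exact constant in the problem of Erd\H{o}s remains open; it is now known to lie between $0.27$ and $0.3125$.

The loss in Theorem~\ref{thm:gen} might be reduced by bending the strips so that they follow the rows of the packing.
This alone cannot lead beyond $\rho\approx0.2764$, since Lemma~\ref{lemma:toggle} selects every vertex with exactly this probability.
Is $\rho$ optimal for graphs with a layering, and can it be improved when the maximum degree is at most six?

Our construction also relies on the random choice of the initial bits, and we do not know how to make this choice deterministically.
Can an independent set of size $0.27n$ in a penny graph be found deterministically in time $O(n\log n)$ by a similar sweep?

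\end{document}
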